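# A short proof of Panova's theorem on computing Kronecker coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panova proved that the Kronecker coefficient $g(\lambda,\mu,\nu)$ can be computed in time $O(D(k)\,n^{4k^2+1}\log n)$ when $f^\nu\le n^k$. We give a short proof of a stronger bound. It rests on one binomial inequality and the product rule for differentiating a determinant, and it uses no Littlewood–Richardson coefficients. One further step lowers the time to $O(n\log n)$ for each fixed $k$, which answers a question of Larocca and Havlíček. We also reprove Panova's companion theorem on plethysm by direct enumeration.

## 1. Introduction

For $\lambda\vdash n$, let $\chi^\lambda$ be the irreducible character of $S_n$ indexed by $\lambda$. Its degree $f^\lambda$ is the number of standard Young tableaux of shape $\lambda$. Let $\ell(\lambda)$ be the number of parts of $\lambda$. The Kronecker coefficient is
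$$g(\lambda,\mu,\nu)=\sum_{\tau\vdash n}\frac{\chi^\lambda(\tau)\chi^\mu(\tau)\chi^\nu(\tau)}{z_\tau},$$
where $z_\tau$ is the order of the centralizer of a permutation of cycle type $\tau$.

Throughout, $n\ge2$, time means bit operations on a random-access machine, and all implied constants are absolute. We write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

### Previous results

Kronecker coefficients can be computed in polynomial time when all three partitions have bounded length [CDW, PP]. Larocca and Havlíček [LH] conjectured that no classical polynomial-time algorithm exists if one assumes only that $f^\nu$ is polynomially bounded. Panova disproved this.

**Panova's theorem** [Pan, Theorem 1.1]. *Let $\lambda,\mu,\nu\vdash n$ with $f^\nu\le n^k$. Then $g(\lambda,\mu,\nu)$ can be computed in time $O(D(k)\,n^{4k^2+1}\log n)$, where $D(k)=(4k)^{8(8k^4+k^2)}$.*

To my knowledge, this is the best bound in the literature and hers is the only proof. Larocca and Havlíček then asked whether a classical algorithm can achieve time $O(n^{2k+4})$ for fixed $k$, matching their quantum algorithm [LH, Question 1].

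### What is new

Let $C(k)=(2k)^{ck^3}$, where $c$ is a sufficiently large absolute constant. Since $D(k)\ge(4k)^{64k^4}$, we have $C(k)=O(D(k))$ for $k\ge1$. So the following statement contains Panova's theorem, including its dependence on $k$.

**Theorem 1.** *Let $k\ge1$ be real and let $\lambda,\mu,\nu\vdash n$ with $f^\nu\le n^k$. Then $g(\lambda,\mu,\nu)$ can be computed in time $C(k)\,n^{4k+1}\log n$.*

The main contribution is its proof, which is given in full in Section 2. Like Panova, we show that almost all of $\nu$ lies in one row or column, and we expand $s_\nu$ by the Jacobi–Trudi identity. Both halves of the argument become simpler.

- The shape of $\nu$ is controlled in [Pan, Proposition 3.2] using principal hooks, Catalan numbers and several asymptotic estimates. We apply one binomial inequality twice.
- The algorithm in [Pan, Propositions 4.2, 4.3, 5.1] has three layers. It enumerates points of Littlewood–Richardson polytopes, builds multi-Littlewood–Richardson coefficients from them, and sums products of these over tuples of partitions. We replace all three layers by differentiating a determinant row by row.

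Sections 3 and 4 are supplements and are not needed for Theorem 1. The first removes $k$ from the exponent, which answers the question from [LH] affirmatively.

**Theorem 2.** *Under the hypotheses of Theorem 1, $g(\lambda,\mu,\nu)$ can be computed in time $C(k)\,n\log n$.*

The second reproves the companion result on plethysm [Pan, Theorem 1.2] without Barvinok's algorithm.

### Credit for the ingredients

The algebraic identities we use are classical. Expansion (5) is the character polynomial [Mac, I.7], whose use for Kronecker products is developed in [GG]. Identity (7) is a power-sum version of Littlewood's identity for Kronecker products; see [BMOR] for operator forms. Identity (8) is the Murnaghan–Nakayama rule in determinantal form. The tableau count in Step 1 is a truncated version of the one in [Pan, Proposition 3.1], and much sharper degree bounds are due to Rasala [Ras]. We prove everything we use from the textbook facts (1)–(3) below.

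## 2. Proof of Theorem 1

We work in the ring of symmetric functions $\mathbb Q[p_1,p_2,\dots]$. If $\tau$ has $m_q$ parts equal to $q$, then
$$\frac{p_\tau}{z_\tau}=\prod_q \frac{(p_q/q)^{m_q}}{m_q!}.$$
We use the Frobenius formula, the Jacobi–Trudi identity and the Hall inner product [Mac, I.2–I.4, I.7]:
$$s_\lambda=\sum_{\tau\vdash |\lambda|}\chi^\lambda(\tau)\frac{p_\tau}{z_\tau},\qquad h_m=\sum_{\tau\vdash m}\frac{p_\tau}{z_\tau},\tag{1}$$
$$s_\lambda=\det(h_{\lambda_i-i+j})_{i,j=1}^N\quad\text{for any }N\ge\ell(\lambda),\tag{2}$$
$$\langle p_\sigma,p_\tau\rangle=z_\tau[\sigma=\tau],\qquad \langle s_\alpha,s_\beta\rangle=[\alpha=\beta].\tag{3}$$
Here $h_0=1$, and $h_m=0$ for $m<0$.

Transposing a partition multiplies its character by the sign character. So transposing both $\mu$ and $\nu$, which takes time $O(n\log n)$, changes neither $g$ nor $f^\nu$. We may therefore assume $\nu_1\ge\ell(\nu)$. Put
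$$r=n-\nu_1 .$$

### Step 1. The number $r$ is small

**Lemma.** *Let $k\ge1$ and $n>(7k)^3$. If $\nu\vdash n$ satisfies $\nu_1\ge\ell(\nu)$ and $f^\nu\le n^k$, then $r<2k$.*

*Proof.* Let $1\le s\le\min(r,\nu_1)$. Start the first row of $\nu$ with $1,\dots,s$. Complete it with any $\nu_1-s$ of the numbers $s+1,\dots,s+\nu_1$, in increasing order. Write the unused numbers in increasing order in the lower rows, row by row.

Every entry of the second row exceeds $s$, and those beyond column $s$ exceed $s+\nu_1$. So the tableau is standard, and
$$f^\nu\ge\binom{\nu_1}{s}\ge\Big(\frac{\nu_1}{s}\Big)^s.\tag{4}$$

Suppose $r\ge 6k$, and take $s=\lceil 6k\rceil\le7k<n^{1/3}$. Since $\nu_1\ge\ell(\nu)$, we have $\nu_1\ge\sqrt n$. Then (4) gives $f^\nu>n^{s/6}\ge n^k$, a contradiction. Hence $r<6k$, and so $\nu_1>n/2$.

Now suppose $r\ge2k$, and take $s=\lceil2k\rceil\le3k$. Then $\nu_1/s>n/(6k)>\sqrt n$, and (4) gives $f^\nu>n^{s/2}\ge n^k$, again a contradiction. ∎

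If $r=0$, then $\chi^\nu=1$ and $g=[\lambda=\mu]$. From now on assume $r\ge1$.

### Step 2. A formula for $g$

Expand the determinant (2) for $s_\nu$, with $N=r+1$, along its first row $(h_{n-r},\dots,h_n)$. The cofactor of $h_{n-t}$ is homogeneous of degree $t\le r$. Writing the cofactors in power sums gives
$$s_\nu=\sum_{|\rho|\le r}c_\rho\,p_\rho\,h_{n-|\rho|},\tag{5}$$
a sum over at most $2^r$ partitions $\rho$. Each cofactor is a signed sum of at most $r!$ products of $h$'s. By (1), each product expands into at most $2^r$ terms, with denominators dividing $r!$. So all the $c_\rho$ are found in time $(2r)^{O(r)}$.

Let $\partial_q=q\,\partial/\partial p_q$, and let $\partial_\rho=\partial_{\rho_1}\cdots\partial_{\rho_l}$ for $\rho=(\rho_1,\dots,\rho_l)$. Applied to $p_\tau/z_\tau$, the derivation $\partial_q$ deletes one part $q$ from $\tau$, and gives $0$ if there is none. So by (1),
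$$\partial_q h_m=h_{m-q},\qquad \partial_\rho s_\lambda=\sum_{\sigma\vdash n-|\rho|}\chi^\lambda(\rho\cup\sigma)\frac{p_\sigma}{z_\sigma}.\tag{6}$$

Define a linear functional $L$ on symmetric functions of degree $n$ by $L(p_\tau)=\chi^\lambda(\tau)\chi^\mu(\tau)$. By (1), $L(s_\nu)=g(\lambda,\mu,\nu)$. By (1), (3) and (6),
$$L(p_\rho h_{n-|\rho|})=\sum_{\sigma\vdash n-|\rho|}\frac{\chi^\lambda(\rho\cup\sigma)\chi^\mu(\rho\cup\sigma)}{z_\sigma}=\langle\partial_\rho s_\lambda,\partial_\rho s_\mu\rangle .$$
Applying $L$ to (5) therefore gives
$$\boxed{\;g(\lambda,\mu,\nu)=\sum_{|\rho|\le r}c_\rho\,\langle\partial_\rho s_\lambda,\partial_\rho s_\mu\rangle.\;}\tag{7}$$

### Step 3. Evaluating the formula

For $x\in\mathbb Z^n$ put $S(x)=\det(h_{x_i-n+j})_{i,j=1}^n$, and let $\delta=(n-1,\dots,1,0)$. By (2), $S(\alpha+\delta)=s_\alpha$ for every partition $\alpha$ with at most $n$ parts.

If $x$ has a negative or repeated entry, then the matrix has a zero or repeated row, so $S(x)=0$. Otherwise, sorting $x$ gives a vector $\alpha+\delta$, and $S(x)=\pm s_\alpha$ with the sign of the sorting permutation.

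Let $e_1,\dots,e_n$ be the unit vectors. Differentiating the determinant row by row and using (6) gives $\partial_qS(x)=\sum_i S(x-qe_i)$. Hence
$$\partial_\rho s_\lambda=\sum_{i_1,\dots,i_l=1}^n S(\lambda+\delta-\rho_1e_{i_1}-\dots-\rho_le_{i_l}).\tag{8}$$
This sum has $n^l\le n^r$ terms, each of them zero or a signed Schur function.

To compute $\langle\partial_\rho s_\lambda,\partial_\rho s_\mu\rangle$, list the vectors in (8) for $\lambda$ and for $\mu$. Sort each vector by adjacent swaps, recording the sign, and discard the zero terms. Then compare every vector in the first list with every vector in the second. By (3), each match contributes the product of the two signs.

Sorting costs $O(n^r\cdot n^2\log n)$ and comparing costs $O(n^{2r}\cdot n\log n)$. So (7) is evaluated in time
$$(2r)^{O(r)}\,n^{2r+1}\log n.\tag{9}$$

If $n>(7k)^3$, then $r<2k$ by the Lemma, and (9) is at most $C(k)\,n^{4k+1}\log n$. If $n\le(7k)^3$, then (9) is at most $n^{O(n)}\le C(k)$, because $r<n$. This proves Theorem 1. ∎

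**Example.** Let $\lambda=\mu=\nu=(2,2)$. Then (5) reads $s_{22}=\tfrac12(p_1^2+p_2)h_2-p_1h_3$. From (8) we get $\partial_1^2s_{22}=s_2+s_{11}$, $\partial_2s_{22}=s_2-s_{11}$ and $\partial_1s_{22}=s_{21}$. So $g=\tfrac12(2+2)-1=1$.

**Remark.** The proof in [Pan] takes $k$ to be a positive integer, but the stated bound also follows for real $0<k<1$. In that range $D(k)$ is bounded below by a positive constant, and the Lemma with $k=1$ gives $r\le1$ for $n>343$. The case $r=0$ costs $O(n\log n)$. The case $r=1$ costs $O(n^3\log n)$, and it requires $n-1=f^\nu\le n^k$, which forces $4k^2+1>3$.

## 3. Proof of Theorem 2

We keep formula (7), and evaluate each inner product as a coefficient of a single banded determinant. Determinants of this kind appear in the theory of Toeplitz minors [BD]. The sweep below is similar in spirit to the matrix product algorithm for characters in [BGHS].

**The determinant.** For $x,y\in\mathbb Z^n$,
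$$\langle S(x),S(y)\rangle=\det\big([x_i=y_j\ge0]\big)_{i,j=1}^n\in\{0,1,-1\}.\tag{10}$$
Indeed, both sides are alternating in $x$ and in $y$, and both vanish if some entry is negative. When $x$ and $y$ are nonnegative and strictly decreasing, both equal $[x=y]$.

Fix $\rho=(\rho_1,\dots,\rho_l)$ with $|\rho|\le r$. We work in the commutative ring
$$R=\mathbb Z[t_1,\dots,t_l,u_1,\dots,u_l]/(t_1^2,\dots,t_l^2,u_1^2,\dots,u_l^2).$$
For $I\subseteq\{1,\dots,l\}$ write $\rho(I)=\sum_{q\in I}\rho_q$ and $t^I=\prod_{q\in I}t_q$, and define $u^I$ likewise. Put $a=\lambda+\delta$ and $b=\mu+\delta$. Define an $n\times n$ matrix $M$ over $R$ by
$$M_{ij}=\sum_{I,J\subseteq\{1,\dots,l\}}[\,a_i-\rho(I)=b_j-\rho(J)\ge0\,]\;t^Iu^J .$$
Multilinearity in the rows and then in the columns gives
$$\det M=\sum_{\substack{I_1,\dots,I_n\\ J_1,\dots,J_n}}t^{I_1}\cdots t^{I_n}u^{J_1}\cdots u^{J_n}\,\det\big([\,a_i-\rho(I_i)=b_j-\rho(J_j)\ge0\,]\big)_{i,j=1}^n.$$

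A term survives only if the $I_i$ are pairwise disjoint and the $J_j$ are pairwise disjoint. A decomposition $\{1,\dots,l\}=I_1\sqcup\dots\sqcup I_n$ is the same thing as a tuple $(i_1,\dots,i_l)$ in (8). So by (8) and (10),
$$\langle\partial_\rho s_\lambda,\partial_\rho s_\mu\rangle=\text{the coefficient of }t_1\cdots t_l\,u_1\cdots u_l\text{ in }\det M.$$
The same expansion applies to every minor of $M$. It writes each coefficient of the minor as a sum of at most $n^{2r}$ terms from $\{0,\pm1\}$, so each coefficient has $O(r\log n)$ bits.

**The sweep.** Let
$$P_i=\{j: b_j>a_i+r\},\qquad Q_i=\{j:b_j\ge a_i-r\},\qquad P_0=Q_0=\varnothing.$$
Since $a$ and $b$ are strictly decreasing, $P_i\subseteq Q_i$ are initial segments of $\{1,\dots,n\}$ that grow weakly with $i$. Their endpoints are found in one pass. Row $i$ of $M$ vanishes outside $Q_i\setminus P_i$, which has at most $2r+1$ elements.

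For a set $X$ of $i$ columns, let $M[X]$ be the minor on rows $1,\dots,i$ and columns $X$, with $M[\varnothing]=1$. If $X\not\subseteq Q_i$, this minor has a zero column and vanishes. Call $X$ *active* if $P_i\subseteq X\subseteq Q_i$. An active set is specified by $i$ and at most $2r+1$ further bits.

For a nonempty active set $X$, expansion along row $i$ gives
$$M[X]=\sum_{j\in X\setminus P_i}(-1)^{\#\{j'\in X:\,j'>j\}}\,M_{ij}\,M[X\setminus\{j\}].$$
Each set $X\setminus\{j\}$ here contains $P_{i-1}$, so either it is active or its minor vanishes. We can therefore compute all active minors for $i=1,\dots,n$ in turn. This yields $\det M$, because the set of all columns is also either active or has zero minor.

There are at most $2^{2r+1}n$ nonempty active sets. The entries $M_{ij}$ have coefficients $0$ and $1$, so multiplying by one of them takes at most $16^r$ integer additions. Thus $\det M$ is computed in time $2^{O(r)}n\log n$, and (7) is evaluated in time
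$$(2r)^{O(r)}\,n\log n .$$
By the Lemma, either $r<2k$ or $r<n\le(7k)^3$. In both cases the time is at most $C(k)\,n\log n$. ∎

## 4. The companion theorem on plethysm

Let $n=dm$, $\lambda\vdash n$ and $\ell=\ell(\lambda)$. Let $a^\lambda_{d,m}$ be the coefficient of $s_\lambda$ in the plethysm $h_d[h_m]$.

For $\lambda_1\ge\ell$, Panova computes $a^\lambda_{d,m}$ in time $O(n^{d\ell}\log d)$. If moreover $f^\lambda\le n^k$, she computes it in time $O(n^{4K^3(K+1)}\log d)$ with $K=4k^2$ [Pan, Theorem 1.2]. See [KM, CHPPW] for related results with $d$ fixed. The next theorem implies both bounds, since $C(k)=O(2^{4K^4})$.

**Theorem 3.** *The coefficient $a^\lambda_{d,m}$ can be computed*

1. *in time $O(n^{d\ell})$;*
2. *in time $C(k)\,n\log n$, if $\lambda_1\ge\ell$ and $f^\lambda\le n^k$ with $k\ge1$.*

*Proof.* If one of $d,m,\ell$ equals $1$, the answer is $[\ell=1]$. So assume all three are at least $2$.

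In this proof let $\delta=(\ell-1,\dots,0)$. For $v\in\mathbb Z^\ell$, put $\varepsilon(v)=\operatorname{sgn}(w)$ if $v=w\delta$ with $w\in S_\ell$, and $\varepsilon(v)=0$ otherwise. By the bialternant formula for Schur polynomials [Mac, I.3], $a^\lambda_{d,m}$ is the coefficient of $x^{\lambda+\delta}$ in
$$\Big(\sum_{w\in S_\ell}\operatorname{sgn}(w)\,x^{w\delta}\Big)\,h_d[h_m](x_1,\dots,x_\ell).$$
This is also the starting point in [Pan]. By the definition of plethysm, it gives
$$a^\lambda_{d,m}=\sum_{v^1\le\dots\le v^d}\varepsilon(\lambda+\delta-v^1-\dots-v^d).\tag{11}$$
Here the $v^i\in\mathbb Z_{\ge0}^\ell$ have coordinate sum $m$ and are ordered lexicographically. Each $v^i$ is determined by its last $\ell-1$ coordinates. We evaluate (11) term by term.

*Part 1.* Put $E=d(\ell-1)$. There are at most $(m+1)^E\le(3n/4)^E$ tuples to try, and each is tested and evaluated in time $O(E^2\log n)$. Since $(3/4)^EE^2$ is bounded, the total time is $O(n^E\log n)=O(n^{d\ell})$.

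*Part 2.* Put $r=n-\lambda_1$, so that $\ell-1\le r$. In a nonzero term of (11), the first coordinate of $\sum_i v^i$ is at least $\lambda_1$. So the remaining coordinates of all the $v^i$ add up to at most $r$. In particular, every $v^i$ with $i>r$ equals the lexicographically largest vector $(m,0,\dots,0)$.

A nonzero term is therefore determined by a $\min(d,r)\times(\ell-1)$ array of nonnegative integers with sum at most $r$. There are at most $\binom{r^2+r}{r}=(2r)^{O(r)}$ such arrays, and each is tested and evaluated in time $(2r)^{O(1)}\log n$. The Lemma, applied to $\lambda$, gives $r<2k$ or $r<n\le(7k)^3$. The bound follows. ∎
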